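\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\Ke}{\mathcal K_e^n}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathsf m}
\newcommand{\A}{\mathsf A}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\begin{center}
{\Large\bfseries $L_p$ Brunn--Minkowski inequalities and $L_p$ Minkowski problems with negative $p$ for geometric functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\begin{center}
\begin{minipage}{12.5cm}
{\bfseries Abstract} Liu, Lu, and Sun proved logarithmic Brunn--Minkowski inequalities for the first Dirichlet eigenvalue, spectral zeta functions, torsional rigidity, and chord integrals of origin-symmetric convex bodies. We strengthen all four to $L_p$ Brunn--Minkowski inequalities with $p<0$, which have no counterpart for volume. The exponent depends on the bodies only through a bound on the ratio of circumradius to inradius. For the last three functionals this dependence cannot be removed. We characterize equality and obtain uniqueness in the corresponding even $L_p$ Minkowski problems for a range of negative $p$.
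\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

We work in $\R^n$, $n\ge2$, with unit ball $B^n$ and unit sphere $\Sph$. The class of origin-symmetric convex bodies is written $\Ke$. For $R\ge1$, let $\Ke(R)$ consist of those $K\in\Ke$ with $rB^n\subseteq K\subseteq RrB^n$ for some $r>0$. The support function of $K$ is $h_K$, and the Wulff shape of a positive $f\in C(\Sph)$ is $[f]=\{x:x\cdot u\le f(u)\text{ for }u\in\Sph\}$. For $0<\theta<1$ and $p\ne0$, put
\[
 (1-\theta)\cdot K+_p\theta\cdot L=\bigl[((1-\theta)h_K^p+\theta h_L^p)^{1/p}\bigr].
\]
These bodies increase with $p$. The value $p=0$ corresponds to the logarithmic combination $K^{1-\theta}L^\theta=[h_K^{1-\theta}h_L^\theta]$. Hence an $L_p$ Brunn--Minkowski inequality becomes stronger as $p$ decreases.

B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ12} conjectured that
\begin{equation}\label{eq:logbm}
 |K^{1-\theta}L^\theta|\ge|K|^{1-\theta}|L|^\theta,\qquad K,L\in\Ke,
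\end{equation}
and proved it for $n=2$. A proof in all dimensions is given in the OpenAI preprint \cite{OpenAI}, and the equality cases are due to Liu--Sun--Xiong \cite{LSX}. For volume, the exponent $0$ cannot be lowered: coordinate boxes arbitrarily close to a cube violate the $L_p$ inequality for every $p<0$. The associated logarithmic Minkowski problem was solved for even data in \cite{BLYZ13}. See Milman \cite{Milman} for non-uniqueness when $p<0$.

Consider now the first Dirichlet eigenvalue $\lambda_1$, the spectral zeta function $\zeta_\sigma=\sum_j\lambda_j^{-\sigma}$ with $\sigma>\frac n2$, the torsional rigidity $\tau$, and the chord integral $I_q$ with $1<q<n+1$. If $F$ is one of them, let $d=-2,\ 2\sigma,\ n+2,\ n+q-1$ be its degree of homogeneity, and write $\F=F^{1/d}$. Thus
\begin{equation}\label{eq:four}
 \F\in\bigl\{\lambda_1^{-\frac12},\ \zeta_\sigma^{\frac1{2\sigma}},\ \tau^{\frac1{n+2}},\ I_q^{\frac1{n+q-1}}\bigr\}.
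\end{equation}
The normalized cone measure of $K\in\Ke$ is the even probability measure $\eta_K$ for which
\begin{equation}\label{eq:variation}
 \frac d{dt}\log\F([h_Ke^{tg}])\Bigr|_{t=0}=\int_{\Sph}g\,d\eta_K,\qquad g\in C(\Sph);
\end{equation}
see \cite{CF,Jerison,LLS,LXYZ}. Starting from \eqref{eq:logbm}, Liu--Lu--Sun \cite[Theorem~1.2 and Lemma~5.1]{LLS} proved that for $K,L\in\Ke$,
\begin{equation}\label{eq:LLS}
 \F(K^{1-\theta}L^\theta)\ge\F(K)^{1-\theta}\F(L)^\theta,\qquad
 \int_{\Sph}\log\frac{h_L}{h_K}\,d\eta_K\ge\log\frac{\F(L)}{\F(K)},
\end{equation}
with equality in either inequality only for dilates. The analogous inequality for capacity is false, as shown by Crasta and Fragal\`a \cite{CrF}.

Our main result carries all four inequalities past $p=0$.

\begin{theorem}\label{thm:main}
Let $\F$ be as in \eqref{eq:four} and let $R\ge1$. There is $p_0=p_0(n,\F,R)<0$ such that for $p_0\le p<0$, $K,L\in\Ke(R)$, and $0<\theta<1$,
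\begin{gather}
 \F\bigl((1-\theta)\cdot K+_p\theta\cdot L\bigr)\ge\bigl((1-\theta)\F(K)^p+\theta\F(L)^p\bigr)^{\frac1p},\label{eq:BM}\\
 \Bigl(\int_{\Sph}\Bigl(\frac{h_L}{h_K}\Bigr)^pd\eta_K\Bigr)^{\frac1p}\ge\frac{\F(L)}{\F(K)}.\label{eq:M}
\end{gather}
Equality occurs in either inequality exactly when $K$ and $L$ are dilates.
\end{theorem}

No smoothness or curvature bound is assumed. Every pair in $\Ke$ lies in some $\Ke(R)$, and letting $p\to0$ gives back \eqref{eq:LLS}. For bodies in John position one may take $R=\sqrt n$. The next theorem describes the role of $R$.

\begin{theorem}\label{thm:range}
\leavevmode
\begin{enumerate}
\item[(i)] Let $F$ be $\zeta_\sigma$, $\tau$, or $I_q$, and let $K=[-1,1]^n$. For every $p<0$, both \eqref{eq:BM} and \eqref{eq:M} fail for some box $L$ and some $\theta$. For $F=\lambda_1$, the same happens for every $p<-2$.
\item[(ii)] For $F=\lambda_1$, the number $p_0$ can be chosen so that \eqref{eq:M}, with its equality condition, holds for $K\in\Ke(R)$ and all $L\in\Ke$.
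\end{enumerate}
\end{theorem}

So for three of the functionals, negative exponents are admissible on each class $\Ke(R)$, and none is admissible on all of $\Ke$. For $\lambda_1$, we expect \eqref{eq:BM} to hold on all of $\Ke$ for $-2\le p<0$. We have not proved this, nor that $p_0$ can be taken independent of $R$. Our value of $p_0$ is not explicit.

Put $\widetilde\eta_K=|d|F(K)\eta_K$. Up to a constant factor, this is the cone measure used in \cite{LLS}. The even $L_p$ Minkowski problem for $F$ asks for $K\in\Ke$ with
\begin{equation}\label{eq:problem}
 h_K^{-p}\,d\widetilde\eta_K=d\mu.
\end{equation}
The case $p=0$ is settled in \cite[Theorem~1.3]{LLS}. The following theorem places no restriction on the shape of a solution.

\begin{theorem}\label{thm:inverse}
Let $\mu\neq0$ be an even finite Borel measure on $\Sph$.
\begin{enumerate}
\item[(i)] Suppose that $\sup_{e\in\Sph}\int|u\cdot e|^{-\gamma}d\mu(u)<\infty$ for some $\gamma>0$, as is the case when $\mu$ has a bounded density. For each of the four functionals, there is $p_1<0$ such that \eqref{eq:problem} has exactly one solution in $\Ke$ whenever $p_1\le p<0$.
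\item[(ii)] Let $F=\lambda_1$, and suppose only that $\mu$ is not concentrated on a great subsphere. There is $p_1<0$ such that \eqref{eq:problem} has at most one solution in $\Ke$ whenever $p_1\le p<0$.
\end{enumerate}
\end{theorem}

The equality conditions in \eqref{eq:LLS} do not suffice for Theorem~\ref{thm:main}, because $K$ and $L$ may be arbitrarily close. What is needed is a lower bound for a second variation, uniform over polytopes with any number of facets. We obtain it from two principles. The first says that if the second variation almost vanishes in some direction, then even a finite displacement of the facets in that direction hardly extends the body. The second uses the log-concavity of facet weights to show that a displacement along a low eigenfunction of the second variation does extend the body. For $\lambda_1$, the second principle is replaced by an energy estimate.

Several ingredients come from earlier work. We use \eqref{eq:logbm} in all dimensions. The infinitesimal approach is that of Colesanti--Livshyts--Marsiglietti \cite{CLM} and Kolesnikov--Milman \cite{KM}. Our passage to global inequalities through polytopes follows Putterman \cite{Putterman}; see also \cite{CHLL}. The Gaussian approximation of heat kernels goes back to Brascamp--Lieb \cite{BL}, and weights are produced from volume by adding dimensions, as in Saroglou \cite{Sar}. Perturbing the Gaussian weight by a function of two points was suggested by the proof of \cite[Lemma~4.3]{LLS}. Extracting spectral information from inequalities on facets is familiar from Aleksandrov's proof of the Aleksandrov--Fenchel inequality and from \cite{SvH}.

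Section~\ref{sec:prelim} contains notation and known results. The two principles are established in Section~\ref{sec:principles} and applied to the four functionals in Section~\ref{sec:local}. Theorems~\ref{thm:main} and~\ref{thm:range} are proved in Section~\ref{sec:global}, and Theorem~\ref{thm:inverse} in Section~\ref{sec:inverse}.

\section{\bf Preliminaries}\label{sec:prelim}

Positive constants $c,C$ may depend on $n$, $F$, $R$, and on any parameters shown as subscripts. They never depend on the number or the directions of the facets of a polytope.

\subsection{Polytopes and second variations}\label{sec:polytopes}

Our reference for convex bodies is \cite{Schneider}. Let $u_1,\dots,u_N$ be pairwise nonparallel unit vectors spanning $\R^n$. For $h\in(0,\infty)^N$, set
\[
 P(h)=\{x\in\R^n:|x\cdot u_i|\le h_i,\ 1\le i\le N\}.
\]
Let $G_i(h)=P(h)\cap\{x\cdot u_i=h_i\}$ and $S_i(h)=2\mathcal H^{n-1}(G_i(h))$. Operations on vectors in $\R^N$ are coordinatewise, and numbers are identified with constant vectors. Directly from the definitions,
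\begin{equation}\label{eq:inclusions}
\begin{aligned}
 (1-\theta)P(h)+\theta P(h')&\subseteq P((1-\theta)h+\theta h'),\\
 P(h)^{1-\theta}P(h')^\theta&\subseteq P(h^{1-\theta}h'^{\,\theta}).
\end{aligned}
\end{equation}

For a positive increasing functional $Y$, write $Y(h)=Y(P(h))$. If $Y$ is twice differentiable at $h$, define for $g\in\R^N$
\begin{gather*}
 \m^Y_h(g)=\sum_ig_ih_i\,\partial_i\log Y(h),\qquad
 \N^Y_h(g)=-\frac{d^2}{d\varepsilon^2}\log Y(h+\varepsilon hg)\Bigr|_{\varepsilon=0},\\
 \D^Y_h(g)=-\frac{d^2}{d\varepsilon^2}\log Y(he^{\varepsilon g})\Bigr|_{\varepsilon=0}=\N^Y_h(g)-\m^Y_h(g^2).
\end{gather*}
We regard $\m^Y_h$ as a measure on $\{1,\dots,N\}$. If $Y$ is homogeneous, then $\D^Y_h(g-b)=\D^Y_h(g)$ for $b\in\R$. If $Y$ is log-concave in $h$, then
\begin{equation}\label{eq:mass}
 \m^Y_h(1)\le2\log\frac{Y(h)}{Y(h/2)}.
\end{equation}

\subsection{Geometric functionals}\label{sec:functionals}

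Recall that $\tau(K)=\int_Ku_K$, where $-\Delta u_K=1$ in $K$ and $u_K=0$ on $\partial K$. Recall also that $I_q(K)$ is a constant multiple of $\int_{K^2}|x-y|^{q-1-n}\,dx\,dy$. Each $\F$ is increasing, continuous, and homogeneous of degree one, and $\eta_K$ is absolutely continuous with respect to the surface area measure $S_K$.

For $\tau$ and $\lambda_1$, the measure $h_K^{-1}\widetilde\eta_K$ is the image of $|\nabla u_K|^2d\mathcal H^{n-1}$, respectively $|\nabla\phi|^2d\mathcal H^{n-1}$, under the Gauss map. Here $\phi$ is the positive first eigenfunction with $\|\phi\|_2=1$. These measures are weakly continuous in $K$ and are not concentrated on a great subsphere \cite{CF,Jerison}. Borell \cite{Borell} (see also \cite{Colesanti}) proved that
\begin{equation}\label{eq:borell}
 u_{(1-\theta)K+\theta L}((1-\theta)x+\theta y)^{\frac12}\ge(1-\theta)u_K(x)^{\frac12}+\theta u_L(y)^{\frac12}
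\end{equation}
for $x\in K$ and $y\in L$.

Let $F\ne\lambda_1$. By \cite[Lemma~6.3 and the proof of Lemma~6.4]{LLS}, for a box $Q$ the quotient $F(Q)/|Q|$ is comparable to an increasing function of the side lengths. Therefore
\begin{equation}\label{eq:boxes}
 \frac{F(Q')}{F(Q)}\le C\frac{|Q'|}{|Q|}\qquad\text{for coordinate boxes }Q'\subseteq Q.
\end{equation}
Also, $\lambda_1(\prod_i[-a_i,a_i])=\frac{\pi^2}4\sum_ia_i^{-2}$. Let $\varrho(K)$ be the circumradius of $K$. Enclosing $K$ in a box, we see that for all four functionals a positive lower bound on $\F(K)/\varrho(K)$ confines $K$ to some $\Ke(R)$.

\subsection{Heat kernels}\label{sec:heat}

Let $k_t^K$ be the Dirichlet heat kernel of $K$. By \cite[(6.4)]{BL} (see \cite[Lemma~2.5]{LLS}), for interior points $x_0,x_j$ of $K$,
\begin{equation}\label{eq:trotter}
 k^K_t(x_0,x_j)=\lim_{j\to\infty}\Bigl(\frac j{4\pi t}\Bigr)^{\frac{nj}2}\int_{K^{j-1}}\exp\Bigl(-\frac j{4t}\sum_{i=1}^j|x_i-x_{i-1}|^2\Bigr)dx_1\cdots dx_{j-1}.
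\end{equation}
The two endpoints are kept fixed here, and the convergence is bounded.

To each $F\ne\lambda_1$ we attach a kernel $\kappa_K$ on $K^2$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc}
\toprule
$F$&$\zeta_\sigma$&$\tau$&$I_q$\\
\midrule
$\kappa_K(x,y)$&$k^K_{1/2}(x,y)^2$&$k^K_1(x,y)$&$e^{-|x-y|^2/4}$\\
\bottomrule
\end{tabular}
\end{center}
For $\xi\in\R^n$, put
\[
 Z_\xi(K)=\int_{K^2}e^{\xi\cdot(x-y)}\kappa_K(x,y)\,dx\,dy,\qquad Z=Z_0.
\]
For $\zeta_\sigma$, the functional $Z$ is the heat trace $\sum_je^{-\lambda_j}$. After the substitution $t=r^{-2}$, the integral representations in \cite[Section~3.2]{LLS} read
\begin{equation}\label{eq:mellin}
 F(K)=c\int_0^\infty r^{-d-1}Z(rK)\,dr.
\end{equation}

In all three cases, \eqref{eq:trotter} shows that for continuous $f$,
\begin{equation}\label{eq:chain}
 \int_{K^2}f\kappa_K=\lim_{j\to\infty}c_j\int_{K^{m_j}}f(x',x'')e^{-Q_j(x)}\,dx.
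\end{equation}
Here $x',x''$ are two of the $m_j$ components of $x$, and $Q_j$ is a quadratic form with $Q_j(x)\ge\frac14|x'-x''|^2$. For $I_q$, simply take $m_j=2$. For $\zeta_\sigma$ and $I_q$, the form $Q_j$ is invariant under cyclic permutations of the components. By \eqref{eq:inclusions} and Pr\'ekopa's theorem, every $Z_\xi$ is log-concave in $h$. By \eqref{eq:inclusions}, \eqref{eq:LLS}, and the proof of \cite[Theorem~3.1]{LLS}, both $\log Z$ and $\log\F$ are concave functions of $\log h$.

The ratio of $k_t^K(x,y)$ to the Euclidean heat kernel is the probability that the Brownian bridge from $x$ to $y$ stays in $K$. Hence
\begin{equation}\label{eq:positive}
 \kappa_K(x,y)\ge c_\rho\qquad\text{if }\{x,y\}+\rho B^n\subseteq K\subseteq2RB^n.
\end{equation}
For the same reason, the heat trace satisfies
\begin{equation}\label{eq:erosion}
 Z(K)=(4\pi)^{-\frac n2}\,\mathbb E|K\ominus W|,\qquad K\ominus W=\{x:x+W\subseteq K\},
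\end{equation}
where $W$ is the range of a Brownian loop based at the origin.

Call $h$ \emph{regular} if the following conditions hold, those involving $Z$ being omitted for $\lambda_1$: the normal fan of $P(\cdot)$ is constant near $h$; the functions $\log\F$ and $\log Z$ are twice differentiable at $h$ in the sense of Aleksandrov; and $Z_\xi$ is differentiable at $h$ for all $\xi\in\mathbb Q^n$. Almost every $h$ is regular. At a regular point, a constraint that does not define a facet is strictly redundant. It can be deleted without changing any of these functions near $h$.

\section{\bf Two principles for second variations}\label{sec:principles}

\subsection{A perturbation principle}

\begin{lemma}\label{lem:perturb}
Let $Q$ be a nonnegative quadratic form on $\R^{nm}$. Let $\Phi\in C^2(\R^{nm})$ be even, and suppose that
\[
 (\nabla\Phi(x)\cdot v)^2\le\alpha Q(v),\qquad|\nabla^2\Phi(x)v\cdot v|\le\beta Q(v)
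\]
for all $x,v$. For $K\in\Ke$, let $J(K)=\int_{K^m}e^{-Q}$ and $\langle\Phi\rangle_K=J(K)^{-1}\int_{K^m}\Phi e^{-Q}$. Then for $K,L\in\Ke$ and $|t|\le2/\beta$,
\[
 \log\frac{J(K^{1/2}L^{1/2})^2}{J(K)J(L)}\ge t\bigl(\langle\Phi\rangle_L-\langle\Phi\rangle_K\bigr)-\frac{\alpha t^2}2.
\]
\end{lemma}
\begin{proof}
The functions $\Psi_\pm=Q\pm t\Phi$ are even and convex. If $x=\frac12(y+z)$, then
\[
 \frac{\Psi_+(y)+\Psi_-(z)}2\ge Q(x)+\frac{Q(y-z)}4-\frac{|t|}2\sqrt{\alpha Q(y-z)}\ge Q(x)-\frac{\alpha t^2}4=:\Psi(x).
\]
For large $k$, consider the origin-symmetric convex bodies
\begin{align*}
 \widetilde K&=\{(x,v)\in K^m\times\R^k:|v|\le1-\Psi_+(x)/k\},\\
 \widetilde L&=\{(x,v)\in L^m\times\R^k:|v|\le1-\Psi_-(x)/k\}.
\end{align*}
Write $M=K^{1/2}L^{1/2}$, and let $(x,v)\in\widetilde K^{1/2}\widetilde L^{1/2}$. Testing with directions in a single factor $\R^n$ gives $x\in M^m$. Since $(x,v)\in\frac12(\widetilde K+\widetilde L)$, we also have $|v|\le1-\Psi(x)/k$. Apply \eqref{eq:logbm} in dimension $nm+k$ and let $k\to\infty$. This gives
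\[
 e^{\alpha t^2/2}J(M)^2\ge\int_{K^m}e^{-Q-t\Phi}\int_{L^m}e^{-Q+t\Phi}.
\]
Now apply Jensen's inequality to the two integrals on the right.
\end{proof}

\begin{lemma}\label{lem:support}
Let $F\neq\lambda_1$, $R\ge1$, and $\omega>0$. There is $\delta>0$ with the following property. Suppose that $h$ is regular, $R^{-1}B^n\subseteq P(h)\subseteq RB^n$, $\|g\|_\infty\le1$, and $\D^Z_h(g)\le\delta$. Then
\[
 P(h+\varepsilon hg)\subseteq(1+\omega)P(h)\qquad\text{for }|\varepsilon|\le\tfrac12.
\]
In particular, $\D^Z_h(1)>0$ at every regular point.
\end{lemma}
\begin{proof}
Let $T\ge1$, and let $\xi\in\mathbb Q^n$ satisfy $T\le|\xi|\le2T$. By symmetry, $a=Z_\xi/Z\ge1$ is the mean of $\cosh(\xi\cdot(x-y))$ with respect to $\kappa$. On $4RB^n$ we can write $\cosh(\xi\cdot v)=C_T\chi(v)$, where $\chi\in C^2(\R^n)$ is even, $|\nabla\chi|\le1$, and $\|\nabla^2\chi\|\le1$.

Apply Lemma~\ref{lem:perturb} to the integrals in \eqref{eq:chain}, with $\Phi=\chi(x'-x'')$, $\alpha=\beta=4$, and the bodies $P(he^{\mp\varepsilon g})$. By \eqref{eq:inclusions}, for small $\varepsilon$ and $|t|\le\frac12$,
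\[
 \log\frac{Z(h)^2}{Z(he^{-\varepsilon g})Z(he^{\varepsilon g})}\ge\frac t{C_T}\bigl(a(he^{\varepsilon g})-a(he^{-\varepsilon g})\bigr)-2t^2.
\]
Let $a'$ be the derivative of $a$ at $h$ in the direction $hg$. Taking $t=\varepsilon a'/(2C_T)$ and letting $\varepsilon\to0$, we find $a'^2\le2C_T^2\D^Z_h(g)$. So $|a'|\le1$ if $\delta=(2C_T^2)^{-1}$. By \eqref{eq:mass}, the derivative $\m^Z_h(g)+a'/a$ of $\log Z_\xi$ is then bounded independently of $T$.

Write $P=P(h)$ and $P'=P(h+\varepsilon hg)$, where now $|\varepsilon|\le\frac12$. The log-concavity of $Z_\xi$ yields
\[
 Z_\xi(P')\le CZ_\xi(P)\le Ce^{2h_P(\xi)}.
\]
For a lower bound, fix $0<\rho<\frac13$ and choose $x_0\in P'$ with $\xi\cdot x_0=h_{P'}(\xi)$. The set $U=(1-2\rho)x_0+\rho P'$ lies in $(1-\rho)P'$, and $\xi\cdot x\ge(1-3\rho)h_{P'}(\xi)$ on $U$. Integration over $U\times(-U)$ and \eqref{eq:positive} give
\[
 Z_\xi(P')\ge c_\rho\,e^{2(1-3\rho)h_{P'}(\xi)}.
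\]
Hence
\[
 (1-3\rho)h_{P'}(\xi)\le h_P(\xi)+C_\rho\le(1+C_\rho R/T)h_P(\xi).
\]
The directions of the vectors $\xi$ are dense in $\Sph$. It remains to choose first $\rho$ small and then $T$ large. The last assertion follows by taking $g=1$ and $\omega<\frac12$.
\end{proof}

\subsection{Log-concavity of facet weights}

In this subsection, $Y$ is either $\tau$ or the functional $Z$ attached to $\zeta_\sigma$ or $I_q$.

\begin{lemma}\label{lem:facets}
The function $Y$ is log-concave and of class $C^1$ on $(0,\infty)^N$, and every $\partial_iY$ is log-concave. Moreover, $\sum_ih_i\partial_iY(h)=\mathcal M(P(h))$ for a continuous functional $\mathcal M$ on $\Ke$.
\end{lemma}
\begin{proof}
Let $Y=\tau$. Log-concavity follows from \eqref{eq:borell} and the Pr\'ekopa--Leindler inequality. At regular points, \eqref{eq:variation} gives $\partial_i\tau(h)=2\int_{G_i(h)}|\nabla u_{P(h)}|^2$. The right side is continuous in $h$ and $\tau$ is locally Lipschitz, so the formula holds everywhere.

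Let $x$ and $y$ be relative interior points of facets $G_i(h)$ and $G_i(h')$. Apply \eqref{eq:borell} at $x-su_i$ and $y-su_i$, and use \eqref{eq:inclusions} and the arithmetic--geometric mean inequality. Dividing by $s$ and letting $s\to0^+$, we get
\[
 |\nabla u_{P((1-\theta)h+\theta h')}((1-\theta)x+\theta y)|\ge|\nabla u_{P(h)}(x)|^{1-\theta}|\nabla u_{P(h')}(y)|^\theta.
\]
The Pr\'ekopa--Leindler inequality in dimension $n-1$ shows that $\partial_i\tau$ is log-concave.

In the other two cases, the symmetries of $Q_j$ give
\[
 \partial_i\int_{P(h)^{m_j}}e^{-Q_j}=2m_j\int_{G_i(h)\times P(h)^{m_j-1}}e^{-Q_j}.
\]
This is continuous in $h$, and log-concave by Pr\'ekopa's theorem, which settles the case of $I_q$. For the heat trace, note that $|P(h)\ominus W|$ is differentiable in $h_i$ unless $W$ has width $2h_i$ in the direction $u_i$. That event has probability zero. By \eqref{eq:erosion}, the concave function $\log Z$ has partial derivatives everywhere, so it is $C^1$. The gradients of the approximating concave functions therefore converge, and $\partial_iZ$ is log-concave.

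Finally, $\mathcal M(K)=\frac d{dr}Y(rK)|_{r=1}$ equals $(n+2)\tau(K)$, $2\sum_j\lambda_je^{-\lambda_j}$, or $\int_{K^2}(2n-\frac12|x-y|^2)\kappa_K$. Each of these is continuous in $K$.
\end{proof}

Let $h$ be regular, and assume that every constraint defines a facet. Write $\m=\m_h^Y$. By the preceding proof, $\m$ gives positive mass to each index. Let $\A$ be the self-adjoint operator on $L^2(\m)$ whose quadratic form is $\N^Y_h$. Since $\D^Y_h\ge0$, we have $\A\ge1$. Differentiating $\partial_iY/Y$ gives
\[
 \frac d{d\varepsilon}\log\partial_iY(h+\varepsilon hg)\Bigr|_{\varepsilon=0}=\m(g)-(\A g)_i.
\]
Suppose that $\|g\|_\infty=1$ and $\|\A g\|_\infty\le\Lambda$. Then the log-concavity of $\partial_iY$ implies
\begin{equation}\label{eq:growth}
 \partial_iY(h+\varepsilon hg)\le e^{|\varepsilon|(\Lambda+\m(1))}\,\partial_iY(h),\qquad|\varepsilon|<1.
\end{equation}

\begin{lemma}\label{lem:low}
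Let $\|g\|_\infty=1$ and $\|\A g\|_\infty\le\Lambda$.
\begin{enumerate}
\item[(i)] We have $\m(|g|)\ge e^{-\Lambda-\m(1)}$.
\item[(ii)] Let $Z$ be the functional attached to $\tau$ if $Y=\tau$, and let $Z=Y$ otherwise. If $B^n\subseteq P(h)\subseteq RB^n$, $1\le r\le2$, and $rh$ is regular, then $\D^Z_{rh}(g)\ge c_\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $\min_ig_i=-1$. As $\varepsilon\to1$, one of the slabs collapses, so $Y(h+\varepsilon hg)\to0$. Integrating the derivative over $0\le\varepsilon<1$ and using \eqref{eq:growth}, we obtain $Y(h)\le e^{\Lambda+\m(1)}Y(h)\,\m(|g|)$.

(ii) By \eqref{eq:mass}, $\m(1)\le C$. Let $0<\varepsilon\le\frac12$, and suppose that
\begin{equation}\label{eq:trapped}
 P(h\pm\varepsilon hg)\subseteq(1+\varepsilon^2)P(h).
\end{equation}
If $g_i>\varepsilon$, then the $i$th constraint of $P(h+\varepsilon hg)$ is strictly redundant, and so $\partial_iY(h+\varepsilon hg)=0$. Applying \eqref{eq:growth} to the remaining indices gives
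\[
 \mathcal M(P(h+\varepsilon hg))\le(1+\varepsilon)e^{\varepsilon(\Lambda+C)}Y(h)\,\m(\{g\le\varepsilon\}).
\]
The functional $\mathcal M$ is uniformly continuous on the compact family of bodies in $\Ke$ between $\frac12B^n$ and $2RB^n$. The left side is therefore at least $Y(h)\m(1)-o(1)$, uniformly as $\varepsilon\to0$. It follows that $\m(\{g>\varepsilon\})=o(1)$. The same holds for $-g$, so $\m(|g|)=o(1)$.

In view of (i), there is thus an $\varepsilon>0$, depending only on $n,F,R,\Lambda$, for which \eqref{eq:trapped} is false. Since \eqref{eq:trapped} is unchanged when $h$ is replaced by $rh$, the claim follows from Lemma~\ref{lem:support} with $\omega=\varepsilon^2$.
\end{proof}

\begin{lemma}\label{lem:ui}
For $\Lambda\ge1$, $E\subseteq\{1,\dots,N\}$, and $g\in\R^N$,
\[
 \m(g^2\mathbf 1_E)\le\Bigl(\frac2\Lambda+2\m(1)e^{2\Lambda+2\m(1)}\m(E)\Bigr)\N^Y_h(g).
\]
\end{lemma}
\begin{proof}
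Let $V$ be the sum of the eigenspaces of $\A$ with eigenvalues at most $\Lambda$. The claim is clear if $V=\{0\}$. Otherwise let $\{f_k\}$ be an orthonormal basis of $V$ consisting of eigenvectors, and let $H=\max_i\sum_kf_k(i)^2$ be attained at $i_0$. By the Cauchy--Schwarz inequality, $f=H^{-1}\sum_kf_k(i_0)f_k$ satisfies $\|f\|_\infty=1$ and $\|\A f\|_\infty\le\Lambda$. Also $\m(f^2)=1/H$. Lemma~\ref{lem:low}~(i) now gives $H\le\m(1)e^{2\Lambda+2\m(1)}$.

Write $g=g'+g''$ with $g'\in V$ and $g''\perp V$. Then $\|g'\|_\infty^2\le H\m(g^2)\le H\N_h^Y(g)$ and $\m(g''^2)\le\N^Y_h(g)/\Lambda$. These two bounds prove the lemma.
\end{proof}

\section{\bf Local inequalities for geometric functionals}\label{sec:local}

This section is devoted to the following uniform bound.

\begin{theorem}\label{thm:local}
Let $\F$ be as in \eqref{eq:four} and let $R\ge1$. There is $\delta=\delta(n,\F,R)>0$ such that, for every choice of $u_1,\dots,u_N$ and almost every $h$ with $B^n\subseteq P(h)\subseteq RB^n$,
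\[
 \D^\F_h(g)\ge\delta\bigl(\m^\F_h(g^2)-\m^\F_h(g)^2\bigr),\qquad g\in\R^N.
\]
\end{theorem}

Throughout the proof, $h$ is regular and redundant constraints have been deleted.

\subsection{Torsional rigidity, chord integrals, and spectral zeta functions}

For $F\ne\lambda_1$, the assertion is equivalent to
\begin{equation}\label{eq:goal}
 \D^F_h(g)\ge c\min_{b\in\R}\m^F_h((g-b)^2).
\end{equation}
Let $w_h$ be the probability measure on $(0,\infty)$ with density proportional to $r^{-d-1}Z(rh)$.

\begin{lemma}\label{lem:mixture}
For almost every $h$ and all $g$,
\[
 \D^F_h(g)\ge\int_0^\infty\min_{b\in\R}\D^Z_{rh}(g-b)\,dw_h(r).
\]
\end{lemma}
\begin{proof}
Let $\Psi_k$ be standard mollifications of the convex function $\Psi(y)=-\log Z(e^y)$ on $\R^N$, and put
\[
 \Theta_k(y)=-\log\int_{-k}^ke^{-sd-\Psi_k(y+s)}\,ds.
\]
By \eqref{eq:mellin} and the monotonicity of $\Psi$, the functions $\Theta_k$ converge locally uniformly to $\Theta(y)=-\log F(e^y)+\text{const}$. Take expectations with respect to the normalized integrand. The Brascamp--Lieb variance inequality \cite[Theorem~4.1]{BL} in the variable $s$ gives
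\[
 \nabla^2\Theta_k(g,g)=\mathbb E\nabla^2\Psi_k(g,g)-\operatorname{Var}(\nabla\Psi_k\cdot g)\ge\mathbb E\min_b\nabla^2\Psi_k(g-b,g-b).
\]
Almost everywhere, $\nabla^2\Psi_k$ converges to the form $\D^Z$. Since $\D^Z(1)>0$ by Lemma~\ref{lem:support}, the minima converge as well.

Integrate against a nonnegative test function of $y$ and apply Fatou's lemma. It follows that the distribution $\nabla^2\Theta(g,g)$ dominates the integral in the statement. Hence so does the density of its absolutely continuous part, which is $\D^F_h(g)$. Both sides are quadratic forms in $g$, so countably many $g$ suffice.
\end{proof}

The density of $w_h$ is bounded below on $[1,2]$. So, for almost every $h$ as in Theorem~\ref{thm:local} and for each $g$, there are $r_1\in[1,2]$ and $b\in\R$ such that $r_1h$ is regular and
\begin{equation}\label{eq:select}
 \D^Z_{r_1h}(g-b)\le C\D^F_h(g).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local} for $F\ne\lambda_1$]
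\textbf{Case 1.} Torsional rigidity.

Take $Y=\tau$. By homogeneity, $\A1=1$. Let $1+\delta$ be the least eigenvalue of $\A$ on the orthogonal complement of the constants. We must bound $\delta$ from below, and may assume $\delta\le1$. Let $g$ be a corresponding eigenvector with $\|g\|_\infty=1$. Then $\D^\tau_h(g)\le(n+2)\delta$.

Choose $r_1$ and $b$ as in \eqref{eq:select}. Since $g$ changes sign, $\|g-b\|_\infty\ge\frac12$. Thus $f=(g-b)/\|g-b\|_\infty$ satisfies $\|\A f\|_\infty\le3$ and $\D^Z_{r_1h}(f)\le C\delta$. By Lemma~\ref{lem:low}~(ii), $\delta\ge c$.

\vskip 3pt
For the next two cases, take $Y=Z$ and abbreviate $\m_r=\m^Z_{rh}$ and $\N_r=\N^Z_{rh}$. Let $1\le r\le2$, with $rh$ regular. If the least eigenvalue of $\A$ at $rh$ is at most $2$, apply Lemma~\ref{lem:low}~(ii) at the point $rh$ to a corresponding eigenvector. Since $\m_r(1)\le C$, this eigenvalue is at least $1+c$. In other words,
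\begin{equation}\label{eq:fixedtime}
 \D^Z_{rh}(f)\ge c\,\m_r(f^2),\qquad f\in\R^N.
\end{equation}

\textbf{Case 2.} Chord integrals.

Since $\int_{P(h)}|x-y|^{q-1-n}dy\le C$, we have $\partial_iI_q(h)\le CS_i(h)$. Since the Gaussian kernel is bounded below on bounded sets, $\partial_iZ(r_1h)\ge cS_i(h)$. Hence $\m^F_h\le C\m_{r_1}$, and \eqref{eq:goal} follows from \eqref{eq:select} and \eqref{eq:fixedtime}.

\vskip 3pt
\textbf{Case 3.} Spectral zeta functions.

We first collect some estimates. The heat trace satisfies $cr^n\le Z(rh)\le Cr^n$ for $r\ge\frac12$, and $e^{-C/r^2}\le Z(rh)\le Ce^{-c/r^2}$ for $r\le1$. By \eqref{eq:mass},
\begin{equation}\label{eq:z1}
 \m_r(1)\le C(1+r^{-2}).
\end{equation}
Each $\lambda_j$ decreases in $h_i$ and is at least $\lambda_1(RB^n)$. Therefore $\partial_i\zeta_{\sigma+1}\le C\partial_i\zeta_\sigma$. Differentiating \eqref{eq:mellin} for $\sigma$ and for $\sigma+1$, we obtain
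\begin{equation}\label{eq:z2}
 \int\m_r\,dw_h=\m^F_h,\qquad\int r^{-2}\m_r\,dw_h\le C\m^F_h.
\end{equation}

For a set $E$ of indices, let $S(E)=\sum_{i\in E}S_i(h)$. Every facet of $P(rh)\ominus W$ has a translate inside the facet of $P(rh)$ with the same normal. If $W\subseteq\rho B^n$, which has positive probability, and if $1\le r\le2$, then $P(rh)\ominus W\supseteq(1-\rho)P(rh)$. In that event the total loss of surface area is at most $C\rho$. By \eqref{eq:erosion}, for $r_0,\rho\in(0,1)$,
\begin{equation}\label{eq:z3}
\begin{aligned}
 \m_r(E)&\le C_{r_0}S(E)&&\text{if }r\ge r_0,\\
 S(E)&\le C\rho+C_\rho\m_r(E)&&\text{if }1\le r\le2.
\end{aligned}
\end{equation}

Now suppose that $\D^F_h(g)<\delta\min_b\m^F_h((g-b)^2)$, where $\delta\le1$. Subtract from $g$ the constant $b$ of \eqref{eq:select} and rescale. Using \eqref{eq:fixedtime}, we may assume that
\[
 \m^F_h(g^2)=1,\qquad\D^F_h(g)\le\delta,\qquad\m_{r_1}(g^2)\le C\delta.
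\]
For $E=\{g^2>\sqrt\delta\}$, it follows that $\m_{r_1}(E)\le C\sqrt\delta$. By \eqref{eq:z3}, $S(E)\le C\rho+C_\rho\sqrt\delta$.

The log-concavity of $Z$ gives
\[
 Z(rh+\varepsilon rhg)+Z(rh-\varepsilon rhg)-2Z(rh)\le2Z(rh)\bigl(\cosh(\varepsilon\m_r(g))-1\bigr).
\]
By \eqref{eq:z1} and the bounds on $Z$, the right side divided by $\varepsilon^2$ has a majorant integrable against $r^{-d-1}dr$ for small $\varepsilon$. Fatou's lemma applied in \eqref{eq:mellin} therefore yields
\[
 \m^F_h(g)^2-\N^F_h(g)\le\int\bigl(\m_r(g)^2-\N_r(g)\bigr)\,dw_h.
\]
We have $\N^F_h(g)\le2$ and $\m_r(g)^2\le\m_r(1)\m_r(g^2)$. So \eqref{eq:z1} and \eqref{eq:z2} imply $\int\N_r(g)\,dw_h\le C$.

Finally, split the integral $1=\int\m_r(g^2)\,dw_h$ at $r_0$. Use \eqref{eq:z2} for $r<r_0$, and use Lemma~\ref{lem:ui} with \eqref{eq:z3} for $r\ge r_0$. The result is
\[
 1\le Cr_0^2+C\sqrt\delta+\frac C\Lambda+C_{r_0,\Lambda}\bigl(\rho+C_\rho\sqrt\delta\bigr).
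\]
Choose $r_0$ small and $\Lambda$ large, and then $\rho$ small. This forces $\delta\ge c$ and proves \eqref{eq:goal}.
\end{proof}

\subsection{The first Dirichlet eigenvalue}

\begin{lemma}\label{lem:eigen}
Let $F=\lambda_1$. There is $\delta=\delta(n,R)>0$ with the following property. Let $K\in\Ke(R)$ be smooth with positive Gauss curvature, let $z\in C^\infty(\Sph)$ be even, and let $\lambda(\varepsilon)=\lambda_1([h_K+\varepsilon z])$. Then
\[
 \lambda''(0)\ge(1+\delta)\int_{\Sph}\frac{z^2}{h_K^2}\,d\widetilde\eta_K.
\]
\end{lemma}
\begin{proof}
By scaling, assume that $B^n\subseteq K\subseteq RB^n$ and that the integral equals $1$. Primes denote derivatives at $\varepsilon=0$. On $\partial K$, with outer normal $\nu$, we write $z$ for $z\circ\nu$. The shape derivative $\psi=\phi'$ is even and satisfies
\[
 (\Delta+\lambda)\psi=-\lambda'\phi,\qquad\psi=z|\nabla\phi|\ \text{ on }\partial K,\qquad\int_K\psi\phi=0;
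\]
see \cite[Chapter~5]{HP}. Our normalization reads $\int_{\partial K}\psi^2/(x\cdot\nu)=1$. Let $D=\lambda''-1$, and assume $D\le1$.

By compactness and the continuity of eigenvalues, $\lambda_2(K)-\lambda_1(K)\ge\gamma$ for some $\gamma=\gamma(n,R)>0$. Since $x\cdot\nu\ge1$, the Rellich identity gives
\begin{equation}\label{eq:rellich}
 \|\partial_\nu v\|_{L^2(\partial K)}\le C\|\Delta v\|_{L^2(K)},\qquad v\in H^2\cap H^1_0.
\end{equation}
In particular, $|\lambda'|=|\int_{\partial K}\psi|\nabla\phi||\le C$.

\vskip 3pt
\textbf{Step 1.} We show that $c\le\|\psi\|_{L^2(K)}\le\|\psi\|_{H^1(K)}\le C$.

Solve $(\Delta+\lambda)v=\psi$ with $v\in H_0^1$ and $v\perp\phi$. The spectral gap gives $\|\Delta v\|_2\le C\|\psi\|_2$. By Green's formula and \eqref{eq:rellich}, $\|\psi\|_2^2=\int_{\partial K}\psi\,\partial_\nu v\le C\|\psi\|_2$. Thus $\|\psi\|_2\le C$.

Next we differentiate Hadamard's formula $\lambda'=-\int_{\partial K}z|\nabla\phi|^2$. The boundary point with a given normal moves with velocity $z\nu+X$, where $X=\nabla_{\Sph}z$, and $z$ is constant along this motion. Let $\mathrm{II}$ be the second fundamental form and $H$ its trace. The logarithmic derivative of the area element is $zH+\operatorname{div}_{\partial K}X$. Since $\phi_{\nu\nu}=-H\phi_\nu$, the derivative of $|\nabla\phi|^2$ is
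\[
 -2|\nabla\phi|\,\partial_\nu\psi-2zH|\nabla\phi|^2+X\cdot\nabla|\nabla\phi|^2.
\]
Integrating by parts on $\partial K$, we obtain
\[
 \lambda''=\int_{\partial K}\bigl(2\psi\,\partial_\nu\psi+H\psi^2+|\nabla\phi|^2\,\mathrm{II}(X,X)\bigr)\ge2\int_K\bigl(|\nabla\psi|^2-\lambda\psi^2\bigr).
\]
Hence $\|\nabla\psi\|_2\le C$. The lower bound follows from
\[
 1\le\int_{\partial K}\psi^2\,x\cdot\nu=\int_K\bigl(n\psi^2+2\psi\,x\cdot\nabla\psi\bigr)\le C\|\psi\|_2.
\]

\textbf{Step 2.} For $s\ge2$ and $|\xi|\le1/R$, define
\[
 a(K)=e^{s\lambda_1(K)}\int_{K^2}\phi(x)k_s^K(x,y)\phi(y)\cos(\xi\cdot(x-y))\,dx\,dy.
\]
We show that $a'^2\le2s^2D$.

Apply Lemma~\ref{lem:perturb} with $m=\ell j$, $x_0=x_m$, and
\[
 Q=\frac j{4s}\sum_{i=1}^{m}|x_i-x_{i-1}|^2,\qquad\Phi=\sum_{k=1}^\ell\cos\bigl(\xi\cdot(x_{kj}-x_{(k-1)j})\bigr).
\]
Since $4sQ\ge\sum_k|x_{kj}-x_{(k-1)j}|^2$, we may take $\alpha=4s\ell$ and $\beta=4s$. By \eqref{eq:trotter}, as $j\to\infty$ the suitably normalized $J(K)$ tends to $\sum_ie^{-\ell s\lambda_i(K)}$. By the spectral expansion of the heat kernel, $\ell^{-1}\langle\Phi\rangle_K\to a(K)$ as first $j\to\infty$ and then $\ell\to\infty$. Dividing the inequality of Lemma~\ref{lem:perturb} by $\ell s$, we conclude that
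\[
 \lambda_1(K_-)+\lambda_1(K_+)-2\lambda_1(K_-^{1/2}K_+^{1/2})\ge\frac ts\bigl(a(K_+)-a(K_-)\bigr)-2t^2
\]
for $K_\pm\in\Ke$ and $|t|\le\frac1{2s}$. Take $K_\pm=[h_Ke^{\pm\varepsilon z/h_K}]$ and $t=\varepsilon a'/(2s)$. The left side is $\varepsilon^2D+o(\varepsilon^2)$, and the right side is $\varepsilon^2a'^2/(2s^2)+o(\varepsilon^2)$.

\vskip 3pt
\textbf{Step 3.} We show that
\begin{equation}\label{eq:fourier}
 \Bigl|\int_K\phi\psi\cos(\xi\cdot x)\,dx\Bigr|\le Cs\bigl(\sqrt D+e^{-\gamma s/2}\bigr).
\end{equation}

Let $b=\int_K\phi^2\cos(\xi\cdot x)\,dx$, so that $\cos1\le b\le1$ and $b'=2\int_K\phi\psi\cos(\xi\cdot x)\,dx$. Put $v_0=(e^{i\xi\cdot x}-b)\phi$ and $v_r=e^{r(\Delta+\lambda)}v_0$. Then $v_0\perp\phi$ and $a=b^2+\langle v_0,v_s\rangle$. The shape derivative $v_r'$ solves
\[
 \partial_rv_r'=(\Delta+\lambda)v_r'+\lambda'v_r,\qquad v_r'=-z\,\partial_\nu v_r\ \text{ on }\partial K.
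\]
Pairing this equation with $v_{s-r}$ gives Hadamard's formula for the heat semigroup (cf.\ \cite{Ozawa}):
\[
 a'-2bb'=s\lambda'\langle v_0,v_s\rangle+2\operatorname{Re}\langle v_0',v_s\rangle+\int_0^s\!\!\int_{\partial K}z\,\partial_\nu v_r\,\overline{\partial_\nu v_{s-r}}\,d\mathcal H^{n-1}dr.
\]
Here $\|v_s\|_2\le e^{-\gamma s}$, and $\|v_0'\|_2\le C$ by Step~1. The maximum principle gives $|v_r|\le2\phi$, whence $|z\,\partial_\nu v_r|\le2|\psi|$ on $\partial K$ for every $r$. For $r\ge1$, \eqref{eq:rellich} gives $\|\partial_\nu v_r\|_{L^2(\partial K)}\le Ce^{-\gamma r}$. Use the latter bound for the larger of $r$ and $s-r$, and the former for the smaller. This yields $|a'-2bb'|\le Cse^{-\gamma s/2}$, and \eqref{eq:fourier} follows from Step~2.

\vskip 3pt
\textbf{Step 4.} We conclude by compactness.

If the lemma is false, there are normalized pairs $(K_j,z_j)$ with $D_j\to0$. Extend $\phi_j$ and $\psi_j$ by zero. The domains $K_j$ are uniformly Lipschitz. By Step~1 and the Rellich--Kondrachov theorem, we may assume that $K_j\to K$ and that $\phi_j\to\phi$ and $\psi_j\to\psi$ in $L^2(\R^n)$. Here $\phi$ is the first eigenfunction of $K$, while $\psi$ is even, supported in $K$, and nonzero.

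Let $j\to\infty$ and then $s\to\infty$ in \eqref{eq:fourier}. The Fourier transform of $\phi\psi$ vanishes near the origin. It is entire, so $\phi\psi=0$. This is impossible, because $\phi>0$ in the interior of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} for $F=\lambda_1$]
For small $|\varepsilon|$, the polytopes $P_\varepsilon=P(h+\varepsilon hg)$ have the same normal fan. Hence $h_{P_\varepsilon}=h_{P_0}+\varepsilon z$, where $z$ is continuous and even, and $z(u_i)=h_ig_i$. Smooth these support functions by convolution over $SO(n)$ and add a small constant. This preserves linearity in $\varepsilon$ and produces smooth bodies of positive curvature in $\Ke(2R)$.

Apply Lemma~\ref{lem:eigen}, integrate twice, and remove the smoothing by the weak continuity of $\widetilde\eta$. We get
\[
 \lambda_1(P_\varepsilon)+\lambda_1(P_{-\varepsilon})-2\lambda_1(P_0)\ge(1+\delta)\int_{-\varepsilon}^\varepsilon(\varepsilon-|t|)\int_{\Sph}\frac{z^2}{h_{P_t}^2}\,d\widetilde\eta_{P_t}\,dt.
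\]
Divide by $2\lambda_1(P_0)\varepsilon^2$ and let $\varepsilon\to0^+$. When $\m_h^\F(g)=0$, the result is $\N^\F_h(g)\ge(1+\delta)\m^\F_h(g^2)$. The general case follows by subtracting a constant from $g$.
\end{proof}

\section{\bf $L_p$ Brunn--Minkowski inequalities for geometric functionals}\label{sec:global}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\delta$ be the constant of Theorem~\ref{thm:local} for the radius $4R^2$, and let $-\delta\le p<0$.

\vskip 3pt
\textbf{Step 1.} Convexity for polytopes.

Choose pairwise nonparallel vectors $u_1,u_2,\dots$ that are dense in $\Sph$. For large $N$, every $h\in(1,3R^2)^N$ satisfies $B^n\subseteq P(h)\subseteq4R^2B^n$. We claim that on this box $\F^p$ is a convex function of $h^p$.

A line in the variable $h^p$ has the form $\varepsilon\mapsto h(1+\varepsilon pg)^{1/p}$. Along it, $\log h$ has first derivative $g$ and second derivative $-pg^2$ at $\varepsilon=0$. By Theorem~\ref{thm:local}, for almost every $h$,
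\[
 \frac{(\F^p)''}{\F^p}=|p|\,\D^\F_h(g)-p^2\bigl(\m^\F_h(g^2)-\m^\F_h(g)^2\bigr)\ge0.
\]
Since $\F^p$ is convex in $\log h$, it is locally semiconvex in $h^p$. The singular part of its distributional Hessian is therefore nonnegative. This proves the claim.

\vskip 3pt
\textbf{Step 2.} The inequalities.

Dilating $K$ and $L$ separately only changes $\theta$ and dilates their $L_p$ combination. So we may assume that $\F(K)=\F(L)=\F(2RB^n)$. Then $2\le h_K,h_L\le2R^2$. Apply Step~1 to the vectors $(h_K(u_i))_{i\le N}$ and $(h_L(u_i))_{i\le N}$, and let $N\to\infty$. The three polytopes decrease to $K$, $L$, and $(1-\theta)\cdot K+_p\theta\cdot L$. This gives \eqref{eq:BM}.

As $\theta\to0$, we have, uniformly on $\Sph$,
\[
 ((1-\theta)h_K^p+\theta h_L^p)^{\frac1p}=h_Ke^{\theta g+O(\theta^2)},\qquad g=\frac{(h_L/h_K)^p-1}p.
\]
By \eqref{eq:variation} and \eqref{eq:BM}, $\int g\,d\eta_K\ge0$, which is \eqref{eq:M}.

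\vskip 3pt
\textbf{Step 3.} Equality conditions.

Dilates give equality by homogeneity. Let $p>-\delta$ and assume equality in \eqref{eq:M}. Since \eqref{eq:M} also holds with exponent $-\delta$, two different power means of $h_L/h_K$ coincide. Thus $h_L/h_K$ is constant $\eta_K$-almost everywhere. Equality then holds in the second inequality of \eqref{eq:LLS}, so $K$ and $L$ are dilates.

Now take $p_0<0$ so close to $0$ that everything proved so far holds on $\Ke(R^2)$ for $p_0\le p<0$. With the normalization of Step~2, the body $M=(1-\theta)\cdot K+_p\theta\cdot L$ belongs to this class. By Aleksandrov's lemma \cite[Lemma~7.5.1]{Schneider}, $h_M^p=(1-\theta)h_K^p+\theta h_L^p$ almost everywhere with respect to $S_M$, and hence to $\eta_M$. By \eqref{eq:M},
\[
 1=\int_{\Sph}\frac{(1-\theta)h_K^p+\theta h_L^p}{h_M^p}\,d\eta_M\le\frac{(1-\theta)\F(K)^p+\theta\F(L)^p}{\F(M)^p}.
\]
Equality in \eqref{eq:BM} thus forces equality in \eqref{eq:M} for the pairs $(M,K)$ and $(M,L)$. Both $K$ and $L$ are then dilates of $M$.
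\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}

We use Schmuckenschl\"ager's inequality
\begin{equation}\label{eq:intersect}
 \lambda_1(K\cap L)\le\lambda_1(K)+\lambda_1(L),\qquad K,L\in\Ke;
\end{equation}
see \cite[Section~4.1]{FP} for a stronger form.

\begin{proof}
(i) Let $L=[-\varepsilon,\varepsilon]\times[-1,1]^{n-1}$. The measure $\eta_K$ is uniform on the $2n$ facet normals of the cube, so the left side of \eqref{eq:M} is at most $n^{-1/p}\varepsilon$. If $F\ne\lambda_1$, then \eqref{eq:boxes} applied to $\varepsilon K\subseteq L$ gives $F(L)\ge c\varepsilon^{d-n+1}$. Hence $\F(L)/\varepsilon\to\infty$ as $\varepsilon\to0$. If $F=\lambda_1$, then $\F(L)/(\varepsilon\F(K))\to\sqrt n$, which exceeds $n^{-1/p}$ for $p<-2$. In both cases \eqref{eq:M} fails for small $\varepsilon$. Since \eqref{eq:M} is obtained by differentiating \eqref{eq:BM}, the latter fails for some $\theta$.

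(ii) Let $-1\le p<0$, and normalize so that $\lambda_1(K)=\lambda_1(L)=1$. Comparison with a slab gives $h_K,h_L\ge1$. By compactness and the weak continuity of $\eta_K$, there is $c_0=c_0(n,R)\in(0,1)$ such that $\eta_K(\{|u\cdot e|\ge c_0\})\ge c_0$ for all $e\in\Sph$. Fix $a>\lambda_1(B^n)/c_0$, and take $p$ in the range that Theorem~\ref{thm:main} provides for the radius $\max\{R,2a/c_0\}$.

If $\varrho(L)\le2a/c_0$, that theorem applies directly. Otherwise $h_L\ge2a$ on a set of $\eta_K$-measure at least $c_0$. Apply \eqref{eq:M} to $K$ and $L\cap aB^n$, and use \eqref{eq:intersect}:
\[
 \int_{\Sph}\Bigl(\frac{h_L}{h_K}\Bigr)^pd\eta_K\le\lambda_1(L\cap aB^n)^{-\frac p2}-c_0a^p(1-2^p)\le1+\frac{|p|\lambda_1(B^n)}{2a^2}-\frac{c_0|p|}{2a}<1.
\]
So \eqref{eq:M} holds with strict inequality.
\end{proof}

\section{\bf $L_p$ Minkowski problems for geometric functionals}\label{sec:inverse}

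\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $-1\le p<0$. The left side of \eqref{eq:problem} is homogeneous of degree $d-p\ne0$. We may therefore assume that $\mu$ is a probability measure and consider, up to dilation, the equation
\begin{equation}\label{eq:normalized}
 d\eta_K=\frac{h_K^p\,d\mu}{\|h_K\|_p^p},\qquad\text{where }\|f\|_p=\Bigl(\int_{\Sph}f^p\,d\mu\Bigr)^{\frac1p}.
\end{equation}
For each $K\in\Ke$, there is $e\in\Sph$ with
\begin{equation}\label{eq:radius}
 \varrho(K)|u\cdot e|\le h_K(u)\le\varrho(K),\qquad u\in\Sph.
\end{equation}
In part (i), let $\Gamma$ denote the supremum in the hypothesis, and assume also that $p\ge-\gamma/2$.

\vskip 3pt
\textbf{Step 1.} Existence in (i).

By \eqref{eq:radius}, $\|h_K\|_p\ge\|h_K\|_{-\gamma}\ge\Gamma^{-1/\gamma}\varrho(K)$. By the end of Section~\ref{sec:functionals}, a minimizing sequence for the dilation-invariant quotient $\|h_K\|_p/\F(K)$ stays in some $\Ke(R)$. The Blaschke selection theorem provides a minimizer $K$. For even $g\in C(\Sph)$, we have $h_{[h_Ke^{tg}]}\le h_Ke^{tg}$. Hence $\|h_Ke^{tg}\|_p/\F([h_Ke^{tg}])$ is least at $t=0$. Differentiating with the help of \eqref{eq:variation} gives \eqref{eq:normalized}.

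\vskip 3pt
\textbf{Step 2.} All solutions lie in a class $\Ke(R)$ that does not depend on $p$.

Let $K$ satisfy \eqref{eq:normalized}, and write $\varrho=\varrho(K)$. In part (i), \eqref{eq:radius} gives $d\eta_K\le|u\cdot e|^{-\gamma/2}d\mu$. The second inequality in \eqref{eq:LLS}, with $L=\varrho B^n$, then yields
\[
 \log\frac{\varrho\,\F(B^n)}{\F(K)}\le\int_{\Sph}|u\cdot e|^{-\frac\gamma2}\log\frac1{|u\cdot e|}\,d\mu\le\frac{2\Gamma}\gamma.
\]
This bounds $\F(K)/\varrho$ from below.

In part (ii), normalize so that $\lambda_1(K)=1$. Then $h_K\ge1$ and $\eta_K\ge\mu/\varrho$. By compactness of the sphere, there is $c_0>0$ with $\mu(\{|u\cdot e|\ge c_0\})\ge c_0$ for all $e$. Put $a=c_0\varrho/2$, and apply \eqref{eq:LLS} with $L=K\cap aB^n$. By \eqref{eq:radius} and \eqref{eq:intersect},
\[
 \frac{c_0\log2}\varrho\le\eta_K(\{h_K\ge2a\})\log2\le\int_{\Sph}\log\frac{h_K}{h_L}\,d\eta_K\le\frac12\log\lambda_1(L)\le\frac{2\lambda_1(B^n)}{c_0^2\varrho^2}.
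\]
This bounds $\varrho$ from above.

\vskip 3pt
\textbf{Step 3.} Uniqueness.

Require in addition that $p\ge p_0(n,\F,R)$, with $R$ from Step~2. If $K$ and $L$ both satisfy \eqref{eq:normalized}, then \eqref{eq:M} reads
\[
 \frac{\|h_L\|_p}{\|h_K\|_p}\ge\frac{\F(L)}{\F(K)}.
\]
Interchanging $K$ and $L$ gives the reverse inequality. So equality holds in \eqref{eq:M}, and the two bodies are dilates. By homogeneity, only one dilate satisfies \eqref{eq:problem}.
\end{proof}

\end{document}
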